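# A short proof that square integrable harmonic functions on a polygon are surface potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Munnier extended the single and double layer potentials of a Lipschitz curve to operators with values in $L^2_{loc}(\mathbb R^2)$, and showed that on a polygon they represent every square integrable harmonic function. We give a short proof of both results. The four representation problems (single or double layer, interior or exterior domain) are solved together by one application of the Riesz theorem, without any trace theory for $L^2$ harmonic functions. The only estimate specific to polygons is Grisvard's identity, which we prove by a truncation argument that requires no analysis at the vertices.

***Keywords***: Layer potentials, polygonal domains, harmonic Bergman space, Grisvard's identity.

***MSC***: 31A10, 35C15, 35J05.

## 1 Introduction

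To compute the harmonic Bergman projection of a planar domain with boundary elements, one needs to describe its square integrable harmonic functions by densities on the boundary. The classical layer potentials only produce functions of class $H^1$, so rougher densities must be admitted. Let $\Gamma$ be a Lipschitz Jordan curve, with interior $\Omega^-$, exterior $\Omega^+$, and Dirichlet and Neumann trace operators $\gamma_d$ and $\gamma_n$. Munnier [9] takes the densities in the duals $\mathcal H^{-3/2}(\Gamma)$ and $\mathcal H^{-1/2}(\Gamma)$ of the trace spaces $\gamma_dH^2(\mathbb R^2)$ and $\gamma_nH^2(\mathbb R^2)$. His first result, stated precisely in Theorem 4.1 below, is:

**Theorem 1.1.** *The single and double layer potentials of a Lipschitz Jordan curve have unique continuous extensions to $\mathcal H^{-3/2}(\Gamma)$ and $\mathcal H^{-1/2}(\Gamma)$ respectively, with values in $L^2_{loc}(\mathbb R^2)$.*

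The main theorem of [9], stated precisely in Theorem 6.1, says that these densities are enough:

**Theorem 1.2.** *If $\Gamma$ is a polygon, every harmonic function in $L^2(\Omega^-)$ is the restriction of an extended single layer potential, and also of an extended double layer potential. So is every harmonic function in $L^2_{loc}(\overline{\Omega^+})$ that behaves at infinity like the potential in question.*

In [9], the potentials are built from biharmonic liftings in weighted Sobolev spaces. Theorem 1.2 is then reached through a density theorem for boundary spaces, a theory of traces and jumps for $L^2$ harmonic functions, and four boundary value problems. That proof also quotes from Grisvard [5] the description of the traces of $H^2$ on a polygon and an a priori $H^2$ estimate.

We keep two ideas from [9]. The given function is completed by a harmonic function on the other side of $\Gamma$, and the latter comes from an a priori estimate and the Riesz theorem. The intermediate theory, which has its own interest and is not reproved here, turns out to be unnecessary. Our proof has three steps, in which $\gamma$ stands for either $\gamma_d$ or $\gamma_n$.

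First, as Costabel [3] does for finite energy densities, we define the potential of a density $\ell$ as $G*\gamma^*\ell$, where $G$ is the fundamental solution. Theorem 1.1 follows quickly. Moreover, a function $U$ with the right behavior at infinity is such a potential as soon as $\Delta U$ annihilates the kernel of $\gamma$.

Second, on a polygon, every $\theta\in H^2(\mathbb R^2)$ with $\gamma\theta=0$ satisfies
$$\|D^2\theta\|_{L^2(\Omega^\pm)}=\|\Delta\theta\|_{L^2(\Omega^\pm)}.\tag{1}$$
This identity is due to Grisvard (see [6] for a recent discussion). Its proof in [5, §4.3.1] combines an integration by parts for smoother functions with a density lemma that respects the boundary conditions. We use only the fact that $\nabla\theta$ maps $\Gamma$ into finitely many lines through the origin. Degree theory (see [2] for discontinuous maps) then suggests that $\det D^2\theta$ has integral zero. A truncation proves this directly. We do not know an earlier source for this way of obtaining (1).

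Third, let $u_0$ be the given harmonic function, extended by zero. By (1), the action of $-\Delta u_0$ on the kernel of $\gamma$ is that of $\Delta w$, for some square integrable $w$ living on the other side of $\Gamma$. Then $u_0+w$ is the required potential.

Sections 2 and 3 list the general facts we use and define the spaces. Sections 4, 5 and 6 carry out the three steps. No assumption on the logarithmic capacity of $\Gamma$ is needed.

## 2 Notation and recalls

### Geometric setting

The curve $\Gamma$ is Lipschitz until the end of Section 4, and a (straight) polygon afterwards. The unit normal $n$ points into $\Omega^+$. We fix an open disk $B\supset\Gamma$ and a function $\chi\in\mathscr D(B)$ equal to $1$ near $\Gamma$. The space of harmonic functions in $L^2(\Omega^\pm)$ is denoted by $\mathscr H^0(\Omega^\pm)$. Functions are real valued, and constants $C$ depend only on $\Gamma$, $B$ and $\chi$.

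### Sobolev spaces on a Lipschitz domain

We use the following textbook facts (see [8, Chap. 3 and App. A] and [4, Chap. 7]).

**(R1)** The trace $\gamma_d:H^1(\Omega^\pm)\to H^{1/2}(\Gamma)$ is bounded, and its kernel is the closure $H^1_0(\Omega^\pm)$ of $\mathscr D(\Omega^\pm)$. The space $H^{1/2}(\Gamma)$ is dense in $L^2(\Gamma)$.

**(R2)** A function of $H^2(\mathbb R^2)$ that vanishes on $\Omega^\pm$ is a limit in $H^2(\mathbb R^2)$ of functions of $\mathscr D(\Omega^\mp)$.

**(R3)** If $\omega$ is a bounded connected Lipschitz domain, there is a bounded extension operator $E:H^2(\omega)\to H^2(\mathbb R^2)$. By Poincaré's inequality applied twice, for each $\theta\in H^2(\omega)$ there is an affine function $A$ with $\|\theta-A\|_{H^2(\omega)}\le C_\omega\|D^2\theta\|_{L^2(\omega)}$.

**(R4)** The space $H^1(\Omega^\pm)$ is stable under $\max$ and $\min$, and these operations commute with $\gamma_d$. For $f,g$ in this space, $\nabla f=\nabla g$ a.e. on $\{f=g\}$.

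For $\theta$ of class $H^2$ we set $\gamma_n\theta=n\cdot\gamma_d\nabla\theta\in L^2(\Gamma)$.

### Classical surface potentials

Let $G(x)=-\frac1{2\pi}\ln|x|$. Densities $q\in H^{-1/2}(\Gamma)$ and $p\in H^{1/2}(\Gamma)$ define compactly supported distributions by
$$\langle\gamma_d^*q,\theta\rangle=\langle q,\gamma_d\theta\rangle,\qquad \langle\gamma_n^*p,\theta\rangle=\int_\Gamma p\,\gamma_n\theta .$$
Their single and double layer potentials are
$$\mathscr S_\Gamma q=G*\gamma_d^*q,\qquad \mathscr D_\Gamma p=G*\gamma_n^*p.\tag{2}$$
Off $\Gamma$, these are the usual integrals with kernels $G(x-y)$ and $\partial_{n(y)}G(x-y)$. Reversing $n$ only changes the sign of $\mathscr D_\Gamma$. Both operators are injective because, up to sign, $q$ is the jump of the normal derivative of $\mathscr S_\Gamma q$ and $p$ is the jump of $\mathscr D_\Gamma p$ [8, Theorem 6.11]. The divergence theorem gives $\mathscr D_\Gamma\mathbf 1_\Gamma=0$ in $\Omega^+$.

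## 3 Function spaces

Let $H^{-2}_\Gamma$ be the space of distributions $T\in H^{-2}(\mathbb R^2)$ supported in $\Gamma$, with the norm $\|T\|$ dual to that of $H^2(\mathbb R^2)$. Such a $T$ acts on every $\theta\in H^2_{loc}(\mathbb R^2)$ by $\langle T,\theta\rangle=\langle T,\chi\theta\rangle$.

For $\gamma\in\{\gamma_d,\gamma_n\}$, we write $\ker\gamma$ for the kernel of $\gamma$ in $H^2(\mathbb R^2)$. The spaces
$$\mathcal H^{3/2}(\Gamma)=\gamma_dH^2(\mathbb R^2),\qquad \mathcal H^{1/2}(\Gamma)=\gamma_nH^2(\mathbb R^2)$$
are Hilbert spaces for the quotient norms of $H^2(\mathbb R^2)/\ker\gamma$. Their duals are $\mathcal H^{-3/2}(\Gamma)$ and $\mathcal H^{-1/2}(\Gamma)$.

In [9] the quotients are taken in a weighted space $W^2$, with continuous inclusions $H^2(\mathbb R^2)\subset W^2\subset H^2_{loc}(\mathbb R^2)$. Multiplication by $\chi$ preserves both traces, so this gives the same spaces with equivalent norms.

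For $\ell$ in the dual of $\gamma H^2(\mathbb R^2)$, put $\langle\gamma^*\ell,\theta\rangle=\langle\ell,\gamma\theta\rangle$. By the definition of a quotient norm,
$$\gamma^*\text{ is an isometry onto }\{T\in H^{-2}(\mathbb R^2):\ T=0\text{ on }\ker\gamma\}.\tag{3}$$
This range lies in $H^{-2}_\Gamma$, because $\mathscr D(\mathbb R^2\setminus\Gamma)\subset\ker\gamma$.

## 4 Surface potentials in $L^2_{loc}$

We keep the formulas (2) and define
$$\mathscr S^\dagger_\Gamma q=G*\gamma_d^*q\quad\text{for }q\in\mathcal H^{-3/2}(\Gamma),\qquad \mathscr D^\dagger_\Gamma p=G*\gamma_n^*p\quad\text{for }p\in\mathcal H^{-1/2}(\Gamma).$$

**Lemma 4.1.**

1. *The map $T\mapsto G*T$ is bounded from $H^{-2}_\Gamma$ to $L^2_{loc}(\mathbb R^2)$, and $G*T=\langle T,1\rangle G+O(1/|x|)$ at infinity.*
2. *Let $U\in L^2_{loc}(\mathbb R^2)$ be harmonic off $\Gamma$. Assume that $U=aG+w+O(1/|x|)$ at infinity, with $a\in\mathbb R$ and $w\in L^2(\mathbb R^2)$. Then $T=-\Delta U$ belongs to $H^{-2}_\Gamma$, $\langle T,1\rangle=a$, and $U=G*T$.*

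*Proof.* 1. Let $D$ be a disk and $\varphi\in\mathscr D(D)$. Then $\langle G*T,\varphi\rangle=\langle T,\psi\rangle$, where
$$\psi=\chi\,(G*\varphi),\qquad \Delta\psi=-\chi\varphi+2\nabla\chi\cdot(\nabla G*\varphi)+(\Delta\chi)(G*\varphi).$$
Since $G$ and $\nabla G$ are locally integrable, Plancherel's theorem and Young's inequality give
$$\|\psi\|_{H^2}\le C\big(\|\psi\|_{L^2}+\|\Delta\psi\|_{L^2}\big)\le C_D\|\varphi\|_{L^2}.$$
Hence $\|G*T\|_{L^2(D)}\le C_D\|T\|$. For large $|x|$ we have $(G*T)(x)=\langle T,\chi\,G(x-\cdot)\rangle$, and the expansion follows from $\|G(x-\cdot)-G(x)\|_{H^2(B)}=O(1/|x|)$.

2. The distribution $T$ is supported in $\Gamma$, so $\langle T,\theta\rangle=-\int U\Delta(\chi\theta)$ and $T\in H^{-2}_\Gamma$. By Weyl's lemma, $h=U-G*T$ is harmonic in $\mathbb R^2$. Put $b=a-\langle T,1\rangle$. For large $|x|$, the function $h-bG$ is harmonic and equals $w+O(1/|x|)$. The mean value property on the disk of center $x$ and radius $|x|/2$, with the Cauchy–Schwarz inequality, gives
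$$h(x)-bG(x)=O(1/|x|).$$
The average of $h$ over the circle $|x|=R$ does not depend on $R$, so $b=0$. Then $h$ tends to $0$ at infinity, and $h=0$. ∎

**Theorem 4.1** ([9, Theorem 4.1]). *Let $\Gamma$ be Lipschitz. The operators $\mathscr S^\dagger_\Gamma:\mathcal H^{-3/2}(\Gamma)\to L^2_{loc}(\mathbb R^2)$ and $\mathscr D^\dagger_\Gamma:\mathcal H^{-1/2}(\Gamma)\to L^2_{loc}(\mathbb R^2)$ are bounded. They satisfy $-\Delta\mathscr S^\dagger_\Gamma q=\gamma_d^*q$ and $-\Delta\mathscr D^\dagger_\Gamma p=\gamma_n^*p$ in $\mathscr D'(\mathbb R^2)$, and at infinity*
$$\mathscr S^\dagger_\Gamma q=\langle q,\mathbf 1_\Gamma\rangle G+O(1/|x|),\qquad \mathscr D^\dagger_\Gamma p=O(1/|x|).$$
*The natural maps $H^{-1/2}(\Gamma)\to\mathcal H^{-3/2}(\Gamma)$ and $H^{1/2}(\Gamma)\to\mathcal H^{-1/2}(\Gamma)$ are continuous injections with dense range, and $\mathscr S^\dagger_\Gamma$, $\mathscr D^\dagger_\Gamma$ are the unique continuous extensions of $\mathscr S_\Gamma$, $\mathscr D_\Gamma$.*

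*Proof.* The boundedness, the equations and the expansions follow from (3), $-\Delta G=\delta_0$ and Lemma 4.1.

The natural maps are continuous by (R1). By (2), composing them with $\mathscr S^\dagger_\Gamma$ and $\mathscr D^\dagger_\Gamma$ gives $\mathscr S_\Gamma$ and $\mathscr D_\Gamma$. In particular they are injective. An element of $\mathcal H^{3/2}(\Gamma)\subset H^{1/2}(\Gamma)$ annihilated by $H^{-1/2}(\Gamma)$ is zero, and so is an element of $\mathcal H^{1/2}(\Gamma)\subset L^2(\Gamma)$ orthogonal to $H^{1/2}(\Gamma)$. By reflexivity, both ranges are dense. ∎

By uniqueness of the extensions, these operators are those of [9].

## 5 The Laplace equation in $L^2$ on a polygon

From now on $\Gamma$ is a polygon. In this section $\Omega$ is either $\Omega^-$ or $\Omega^+$, and $\gamma$ is either $\gamma_d$ or $\gamma_n$. We solve the Laplace equation by the transposition method of Lions and Magenes [7] (see [1] for its use on polygons).

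**Theorem 5.1.** *Let $T\in H^{-2}_\Gamma$, with $\langle T,1\rangle=0$ if $\gamma=\gamma_n$. There exists $w\in\mathscr H^0(\Omega)$, depending linearly on $T$, such that $\|w\|_{L^2(\Omega)}\le C\|T\|$ and*
$$\int_\Omega w\,\Delta\theta=\langle T,\theta\rangle\qquad\text{for all }\theta\in\ker\gamma.\tag{4}$$

We first establish Grisvard's identity.

**Lemma 5.1.** *Every $\theta\in\ker\gamma$ satisfies $\|D^2\theta\|_{L^2(\Omega)}=\|\Delta\theta\|_{L^2(\Omega)}$.*

*Proof.* Let $V=\nabla\theta\in H^1(\Omega;\mathbb R^2)$. Since $(\Delta\theta)^2-|D^2\theta|^2=2\det DV$, we must show that $\int_\Omega\det DV=0$. Write $J(f,g)=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g$. Then
$$\int_\Omega J(h,k)=0\qquad\text{for all }h\in H^1_0(\Omega),\ k\in H^1(\Omega).\tag{5}$$
Indeed, this is an integration by parts when $h\in\mathscr D(\Omega)$, and it extends by continuity.

Along each edge, the trace of $V$ is tangent to the edge if $\gamma_n\theta=0$. It is normal to the edge if $\gamma_d\theta=0$, because its tangential component is the derivative of $\gamma_d\theta$. Thus $\gamma_dV$ takes its values in a finite union $Z$ of lines through the origin, at least two of them distinct.

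On the set where $V$ lies in one of these lines, a nontrivial linear combination of $V_1$ and $V_2$ vanishes. By (R4) its gradient vanishes a.e. on that set. Hence $\det DV=0$ a.e. on $\{V\in Z\}$.

The complement of $Z$ is a finite disjoint union of sectors $K=\{\alpha>0,\ \beta>0\}$, where $\alpha$ and $\beta$ are independent linear forms. Fix one of them and set
$$f=\alpha(V),\qquad g=\beta(V),\qquad h=\max\big(0,\min(f,g)\big).$$
As $\gamma_dV$ avoids $K$, the trace of $h$ is zero, so $h\in H^1_0(\Omega)$. By (R4), almost everywhere,
$$\nabla h=\nabla f\ \text{ on }\{0<f\le g\},\qquad \nabla h=\nabla g\ \text{ on }\{0<g<f\},\qquad \nabla h=0\ \text{ on }\{V\notin K\}.$$
Since $J(f,g-f)=J(g,g-f)=J(f,g)=\det(\alpha,\beta)\det DV$, identity (5) gives
$$0=\int_\Omega J(h,g-f)=\det(\alpha,\beta)\int_{\{V\in K\}}\det DV .$$
Divide by $\det(\alpha,\beta)\ne0$ and sum over the sectors. ∎

*Proof of Theorem 5.1.* Let $\omega=\Omega\cap B$, a bounded connected Lipschitz domain whose boundary contains $\Gamma$. For $v\in H^2_{loc}(\mathbb R^2)$, the function $\chi\,(v-E(v|_\omega))$ vanishes on $\Omega$, so $T$ annihilates it by (R2). Therefore
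$$|\langle T,v\rangle|=|\langle T,E(v|_\omega)\rangle|\le C\|T\|\,\|v\|_{H^2(\omega)}.\tag{6}$$

Let $\theta\in\ker\gamma$ and let $A$ be the affine function given by (R3). Then
$$\|\gamma A\|_{L^2(\Gamma)}=\|\gamma(\theta-A)\|_{L^2(\Gamma)}\le C\|\theta-A\|_{H^2(\omega)}\le C\|D^2\theta\|_{L^2(\Omega)}.$$
On the three-dimensional space of affine functions, $\gamma_d$ is injective and $\gamma_n$ vanishes only on the constants. So there is a constant $c$, equal to $0$ if $\gamma=\gamma_d$, with $\|A-c\|_{H^2(\omega)}\le C\|\gamma A\|_{L^2(\Gamma)}$. It follows that $\|\theta-c\|_{H^2(\omega)}\le C\|D^2\theta\|_{L^2(\Omega)}$. In both cases $\langle T,c\rangle=0$, so (6) and Lemma 5.1 yield
$$|\langle T,\theta\rangle|=|\langle T,\theta-c\rangle|\le C\|T\|\,\|\Delta\theta\|_{L^2(\Omega)}.$$

Thus $\Delta\theta|_\Omega\mapsto\langle T,\theta\rangle$ is a well defined bounded linear form on the subspace $\{\Delta\theta|_\Omega:\theta\in\ker\gamma\}$ of $L^2(\Omega)$. Let $w$ be its Riesz representative in the closure of this subspace. It is linear in $T$ and satisfies (4) and the stated bound. Taking $\theta\in\mathscr D(\Omega)$ in (4) shows that $w$ is harmonic. ∎

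## 6 Representation by surface potentials

**Theorem 6.1** ([9, Corollaries 8.1 and 8.2]). *Let $\Gamma$ be a polygon.*

1. *For every $u\in\mathscr H^0(\Omega^-)$, there are $q\in\mathcal H^{-3/2}(\Gamma)$ and $p\in\mathcal H^{-1/2}(\Gamma)$ such that $u=\mathscr S^\dagger_\Gamma q=\mathscr D^\dagger_\Gamma p$ in $\Omega^-$.*
2. *Let $u\in L^2_{loc}(\overline{\Omega^+})$ be harmonic in $\Omega^+$, with $u=aG+O(1/|x|)$ at infinity for some $a\in\mathbb R$. There is $q\in\mathcal H^{-3/2}(\Gamma)$ such that $u=\mathscr S^\dagger_\Gamma q$ in $\Omega^+$. If $a=0$, there is also $p\in\mathcal H^{-1/2}(\Gamma)$ such that $u=\mathscr D^\dagger_\Gamma p$ in $\Omega^+$ and $\langle p,\mathbf 1_\Gamma\rangle=0$.*

*Proof.* Take $\gamma=\gamma_d$ for the single layer and $\gamma=\gamma_n$ for the double layer. In the interior case, set $a=0$. Let $\Omega$ be the side of $\Gamma$ on which $u$ is *not* defined, and let $u_0$ be the extension of $u$ by zero.

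By Lemma 4.1, $T=-\Delta u_0$ belongs to $H^{-2}_\Gamma$ and $\langle T,1\rangle=a$, which is zero when $\gamma=\gamma_n$. Let $w\in\mathscr H^0(\Omega)$ be given by Theorem 5.1, extend it by zero, and put $U=u_0+w$. Then $-\Delta U=T-\Delta w$ in $H^{-2}(\mathbb R^2)$, and (4) reads
$$\langle-\Delta U,\theta\rangle=\langle T,\theta\rangle-\int_\Omega w\,\Delta\theta=0\qquad\text{for all }\theta\in\ker\gamma .$$
By (3), $-\Delta U=\gamma^*\ell$ for some density $\ell$. The second point of Lemma 4.1 applies to $U$ and gives $U=G*\gamma^*\ell$. Since $U$ extends $u$, all four representations are proved.

It remains to normalize $p$ in the exterior case. We first check that $\mathbf 1_\Gamma\in\mathcal H^{1/2}(\Gamma)$, so that $\langle p,\mathbf 1_\Gamma\rangle$ is defined. At each vertex the two normals are independent, so some affine function has normal derivative $1$ on both adjacent edges. Choose $\theta_0\in\mathscr D(\mathbb R^2)$ equal near each vertex to the corresponding affine function. On each edge, $r=1-\gamma_n\theta_0$ is smooth and vanishes near the endpoints. In Cartesian coordinates $(s,t)$ along this edge and along $n$, add $r(s)\,t\,\eta(t)$ to $\theta_0$. Here $\eta\in\mathscr D(\mathbb R)$ satisfies $\eta(0)=1$ and has such small support that the added term vanishes near the other edges. Doing this for every edge gives a test function with Neumann trace $\mathbf 1_\Gamma$.

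Finally, since $\mathscr D_\Gamma\mathbf 1_\Gamma=0$ in $\Omega^+$, we may replace $p$ by $p-|\Gamma|^{-1}\langle p,\mathbf 1_\Gamma\rangle\mathbf 1_\Gamma$. ∎

The construction is linear in $u$. Since $\|T\|\le C\|u_0\|_{L^2(B)}$, it also gives densities of norm at most $C\|u_0\|_{L^2(B)}$ in all four cases.
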